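\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bbm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\sa}{\mathsf a}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title{Nonsingular multi-solitons of the multi-place shifted nonlocal AKNS reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"urses and Pekcan reduced a multi-component AKNS system to 23 two-place and four-place shifted nonlocal nonlinear Schr\"odinger equations and found nonsingular one-soliton solutions for 13 of them. We parametrize the multi-soliton solutions of all these equations, multiple poles included, by one rational function which vanishes at infinity and is otherwise arbitrary. For the sign $\sigma=1$ of the nonlinearity we prove that each of the 23 equations has nonsingular, exponentially localized $n$-soliton solutions for every $n$. For $\sigma=-1$ we prove that nonsingular localized solitons exist for 14 equations and do not exist for 7; two cases remain open. For the three equations that Yang derived from the Manakov system, every nonzero rational function vanishing at infinity gives a nonsingular multi-soliton. Explicit examples are given.
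\end{abstract}

\section{Introduction}

Consider the multi-component Ablowitz-Kaup-Newell-Segur (AKNS) system \cite{Ma2019} in the form
\begin{equation}\label{akns}
c\,\bq_t+\bq_{xx}+2V\bq=0,\qquad c\,\br_t-\br_{xx}-2V\br=0,\qquad V=\br\,\sa\,\bq .
\end{equation}
Here $\bq$ is a column and $\br$ is a row of $N$ complex functions, $\sa$ is a constant $N\times N$ matrix, and $c\neq0$ is a constant. The usual choice is $\sa=\sigma I_N$ with $\sigma=\pm1$.

Ablowitz and Musslimani introduced nonlocal \cite{AM1} and shifted nonlocal \cite{AM2} reductions for $N=1$. For $N=2$, Yang \cite{Yang1} derived three two-place nonlinear Schr\"odinger (NLS) equations from the Manakov system, and Lou \cite{Lou} found four-place equations. G\"urses and Pekcan \cite{GP} listed 13 two-place and 10 four-place shifted equations. We call them II.1--II.13 and IV.1--IV.10, following the order of Sections 2.1 and 2.2 of \cite{GP}. Their Hirota one-soliton ansatz gives nonsingular solutions, not all localized, for 13 equations. It gives only singular solutions for IV.4, and no nontrivial solution for the other nine.

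Higher solitons are known for some of these equations. For $N=1$, Yang \cite{Yang2} obtained general $n$-solitons, and Tang, Hu and Ling \cite{THL} gave a nonsingularity condition in the reverse-time case. For $N=2$ the reduction imposes nonlinear relations on the norming vectors. Yang \cite{Yang1} solved them for II.1 when $n\le2$ and pointed out the difficulty of larger $n$. Multi-soliton families of II.1 were later constructed in \cite{CYZ,Wu}. The equivalent Neumann/Dirichlet problem on the half-line is treated in \cite{CZ,ZZ}, and Ma \cite{Ma2023} constructed solitons under two simultaneous reductions. We know of no earlier parametrization, or nonsingularity theorem for arbitrary $n$, that covers the whole list.

We avoid norming vectors and proceed as follows.

\noindent (a) All reflections fix one point $O$. We describe a solution of (\ref{akns}) by its Weyl functions at $O$.

\noindent (b) For multi-soliton solutions these functions are rational, and the solution is recovered from them by one matrix exponential.

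\noindent (c) The reductions act real-linearly on the Weyl functions. They leave one component free and determine the others.

\noindent (d) We locate nonsingular solutions by positivity and by deformations that preserve the spectrum.

The correspondence between rational Weyl functions and explicit potentials of the local focusing problem is due to Gohberg, Kaashoek and Sakhnovich \cite{GKS}; the rectangular case is in \cite{FKKS}. Related matrix methods were applied to the Ablowitz-Musslimani equation in \cite{MS}. Our contribution lies in steps (c) and (d).

Section 2 places the 23 equations in one family. Section 3 proves the parametrization (Theorem \ref{param}). Section 4 proves the existence and nonexistence results, which are collected in Theorem \ref{main}. Sections 5 and 6 contain two-place and four-place examples.

\section{Shifted nonlocal reduced equations}

Fix $x_0,t_0\in\mathbb R$ and put
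\[
w^P(x,t)=w(x_0-x,t),\qquad w^T(x,t)=w(x,t_0-t),\qquad w^C=\bar w .
\]
These involutions generate a group $\Gamma\cong\mathbb Z_2^3$. Let $\epsilon(\gamma)=-1$ if $\gamma\in\Gamma$ contains $P$, and $\epsilon(\gamma)=1$ otherwise. The shifts enter only through
\begin{equation}
O=(x_0/2,\,t_0/2),\qquad y=x-x_0/2,\qquad s=(t-t_0/2)/c .
\end{equation}
We say that $\gamma$ has sign $\pm$ if $(cw_t)^\gamma=\pm c\,(w^\gamma)_t$ for all $w$:
\[
\begin{array}{l|l|l}
 &\text{sign }+&\text{sign }-\\ \hline
c\text{ imaginary}&1,\ P,\ CT,\ PCT&T,\ PT,\ C,\ PC\\
c\text{ real}&1,\ P,\ C,\ PC&T,\ PT,\ CT,\ PCT\\
\text{other }c&1,\ P&T,\ PT
\end{array}
\]
Let $H=H_+\cup H_-$ be a subgroup of $\Gamma$, where $H_\pm$ consists of elements of sign $\pm$ and $H_-\neq\emptyset$. We index the fields by $H$, so that $\bq=(q_h)_{h\in H_+}$, $\br=(q_g)_{g\in H_-}$ and $\sa=(a_{g,h})$. We put $a_{h,g}=a_{g,h}$ and assume
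\begin{equation}\label{inv}
a_{\gamma g,\gamma h}=(a_{g,h})^\gamma,\qquad \gamma\in H.
\end{equation}
Equivalently, $a_{g,h}=(\alpha_{gh})^h$ for $g\in H_-$, $h\in H_+$, where $\alpha_g$ is real if $g$ contains $C$ and is arbitrary otherwise.

For $Q=(q_h)_{h\in H}$ define $(\gamma Q)_h=(q_{\gamma h})^\gamma$. By (\ref{inv}) we have $V[\gamma Q]=V[Q]^\gamma$, so $H$ acts on the solutions of (\ref{akns}). The fixed points are those with $q_h=q^h$ for one function $q$. On them (\ref{akns}) is equivalent to the single equation
\begin{equation}\label{master}
cq_t+q_{xx}+2Vq=0,\qquad V=\sum_{h\in H_+}\Big(\sum_{g\in H_-}\alpha_g\,q\,q^g\Big)^h .
\end{equation}
For $|H|=4$ these are, in shifted form, the two-parameter equations of Lou \cite{Lou}. For $H=\Gamma$ they are reductions with $N=4$. The equations of \cite{GP} are
\begin{equation}\label{fg}
cq_t+q_{xx}+2\sigma\,(q\,q^g+q^fq^{fg})\,q=0,
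\end{equation}
where $f$ has sign $+$, $g$ has sign $-$, and $H=\langle f,g\rangle$. We list the pairs $(f,g)$.

\subsection{Two-place equations}
\[
\begin{array}{ll}
\text{any }c:&\text{II.3 }(1,T),\quad \text{II.4 }(1,PT);\\[2pt]
c\text{ imaginary}:&\text{II.1 }(P,C),\quad \text{II.2 }(P,PC),\quad \text{II.6 }(1,PC),\quad \text{II.8 }(CT,T),\\
&\text{II.9 }(PCT,C),\quad \text{II.10 }(CT,C),\quad \text{II.11 }(PCT,PT);\\[2pt]
c\text{ real}:&\text{II.5 }(1,CT),\quad \text{II.7 }(1,PCT),\quad \text{II.8 }(C,T),\\
&\text{II.11 }(C,PT),\quad \text{II.12 }(C,PCT),\quad \text{II.13 }(C,CT).
\end{array}
\]
Yang's equations are II.1, II.9 and II.10.

\subsection{Four-place equations}
\[
\begin{array}{ll}
\text{any }c:&\text{IV.1 }(P,PT),\quad \text{IV.2 }(P,T);\\[2pt]
c\text{ imaginary}:&\text{IV.5 }(PCT,T),\quad \text{IV.6 }(CT,PT),\\
&\text{IV.7 }(CT,PC),\quad \text{IV.10 }(PCT,PC);\\[2pt]
c\text{ real}:&\text{IV.3 }(P,PCT),\quad \text{IV.4 }(P,CT),\quad \text{IV.5 }(PC,T),\\
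&\text{IV.6 }(PC,PT),\quad \text{IV.8 }(PC,PCT),\quad \text{IV.9 }(PC,CT).
\end{array}
\]
Equation IV.5 appears in \cite{GP} only with imaginary $c$.

\section{The Weyl function method for the multi-component AKNS}

Let $(\bq,\br)$ be a solution of (\ref{akns}) that is real-analytic near $O$. Put $\bbm_0=\bq$, $\bn_0=\br$ and
\begin{equation}\label{rec}
\bbm_{j+1}=\partial_x\bbm_j+\!\!\sum_{i+l=j-1}\!\!(\br\,\sa\,\bbm_l)\,\bbm_i,\qquad
\bn_{j+1}=\partial_x\bn_j+\!\!\sum_{i+l=j-1}\!\!(\bn_l\,\sa\,\bq)\,\bn_i .
\end{equation}
The \emph{Weyl functions} of the solution are the formal series
\[
\bbm(\lambda)=\sum_{j\ge0}\bbm_j(O)\lambda^{-j-1},\qquad \bn(\lambda)=\sum_{j\ge0}\bn_j(O)\lambda^{-j-1}.
\]
They determine the solution. Indeed, $\bbm_j-\partial_x^j\bq$ and $\bn_j-\partial_x^j\br$ are polynomials in derivatives of order less than $j$. Hence the series determine all $x$-derivatives at $O$, and (\ref{akns}) gives the remaining Taylor coefficients.

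\subsection{Multi-soliton solutions of the unreduced system}

Take square matrices $A,D$, a column $b$, a row $\beta$, a matrix $\Phi$ with $N$ rows and a matrix $\Psi$ with $N$ columns, all constant and of matching sizes. Put
\begin{equation}\label{K}
K=\begin{pmatrix}A&b\beta\\ \Psi\sa\Phi&-D\end{pmatrix},\qquad E=e^{-yK+sK^2},\qquad \tau=\det E_{11}.
\end{equation}
Double subscripts denote blocks. Note that $\tau(O)=1$.

\begin{Le}\label{sol}
Where $\tau\ne0$, the functions
\begin{equation}\label{qr}
\bq=\Phi\,(E_{11})^{-1}b,\qquad \br=\beta\,\big((E^{-1})_{22}\big)^{-1}\Psi
\end{equation}
solve (\ref{akns}), and $V=\partial_x^2\log\tau$. Their Weyl functions are $\bbm=\Phi(\lambda-A)^{-1}b$ and $\bn=\beta(\lambda-D)^{-1}\Psi$.
\end{Le}

\begin{proof}
We use the block factorization familiar from Toda flows:
\[
E=LU,\qquad L=\begin{pmatrix}X^{-1}&0\\E_{21}&S\end{pmatrix},\qquad U=\begin{pmatrix}I&Z\\0&I\end{pmatrix}.
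\]
Here $X=(E_{11})^{-1}$ and $S=((E^{-1})_{22})^{-1}$. Since $K$ commutes with $E$,
\[
\hat K:=L^{-1}KL=UKU^{-1}=\begin{pmatrix}\hat A&\hat B\\K_{21}&-\hat D\end{pmatrix},
\]
where $\hat A=A+ZK_{21}$, $\hat D=D+K_{21}Z$ and $\hat B=Xb\beta S$. The blocks of $L^{-1}L_y+U_yU^{-1}=-\hat K$ and $L^{-1}L_s+U_sU^{-1}=\hat K^2$ give
\begin{gather*}
X_y=\hat AX,\qquad S_y=S\hat D,\qquad Z_y=-\hat B,\\
X_s=-(\hat A^2+\hat BK_{21})X,\qquad S_s=S(\hat D^2+K_{21}\hat B).
\end{gather*}
Thus $\hat A_y=-\hat BK_{21}$ and $\hat D_y=-K_{21}\hat B$, and therefore
\[
X_s+X_{yy}=-2\hat BK_{21}X,\qquad S_s-S_{yy}=2SK_{21}\hat B .
\]
Since $\partial_s=c\,\partial_t$, this gives (\ref{akns}) for $\bq=\Phi Xb$, $\br=\beta S\Psi$. Also $(\log\tau)_y=-\operatorname{tr}\hat A$, so $(\log\tau)_{yy}=\operatorname{tr}\hat BK_{21}=V$. Finally, differentiation shows that $\Phi\hat A^jXb$ and $\beta S\hat D^j\Psi$ satisfy (\ref{rec}). At $O$ they equal $\Phi A^jb$ and $\beta D^j\Psi$.
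\end{proof}

We call (\ref{qr}) a solution \emph{of finite type}. This class contains the usual multi-soliton and multiple-pole solutions. In matrix form (see, e.g., \cite{DM}) these are
\begin{equation}\label{gram}
\bq=\Phi\,(e^{-\xi}+M_1e^{\eta}M_2)^{-1}u,\qquad \br=v\,(e^{-\eta}+M_2e^{\xi}M_1)^{-1}\Psi_0,
\end{equation}
where $u$ is a column, $v$ is a row, $\xi=y\Lambda_1-s\Lambda_1^2$, $\eta=y\Lambda_2+s\Lambda_2^2$, and
\[
\Lambda_1M_1+M_1\Lambda_2=uv,\qquad \Lambda_2M_2+M_2\Lambda_1=\Psi_0\sa\Phi .
\]
The solution used in \cite{GP} is the case of diagonal $2\times2$ matrices $\Lambda_1,\Lambda_2,\Phi,\Psi_0$.

\begin{Le}\label{gramlem}
If $\det(I+M_1M_2)\neq0$, then (\ref{gram}) is of finite type.
\end{Le}

\begin{proof}
Put $\Delta_1=I+M_1M_2$, $\Delta_2=I+M_2M_1$ and $K=G^{-1}\diag(\Lambda_1,-\Lambda_2)G$, where
\[
G=\begin{pmatrix}I&-M_1\\M_2&I\end{pmatrix},\qquad G^{-1}=\begin{pmatrix}\Delta_1^{-1}&0\\0&\Delta_2^{-1}\end{pmatrix}\begin{pmatrix}I&M_1\\-M_2&I\end{pmatrix}.
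\]
Then $K$ has the form (\ref{K}) with $b=\Delta_1^{-1}u$, $\beta=-v$, $\Psi=-\Delta_2^{-1}\Psi_0$. Moreover $E_{11}=\Delta_1^{-1}(e^{-\xi}+M_1e^\eta M_2)$ and $(E^{-1})_{22}=\Delta_2^{-1}(e^{-\eta}+M_2e^\xi M_1)$, so (\ref{qr}) equals (\ref{gram}).
\end{proof}

The reflectionless solutions of inverse scattering are those in which $\Lambda_1,\Lambda_2$ have spectra in the open right half-plane. For them $\det(I+e^\xi M_1e^\eta M_2)\to1$ as $x\to-\infty$. By the two lemmas, applied after a translation, each zero of this determinant is a pole of $V$. Hence every nonsingular reflectionless solution is of finite type.

\subsection{Multi-soliton solutions of the reduced equations}

Let $\Gamma$ act on rational functions by
\[
m^P(\lambda)=-m(-\lambda),\qquad m^T=m,\qquad m^C(\lambda)=\overline{m(\bar\lambda)} .
\]
Write $m=p/d$ with $d$ monic of degree $n$ and $\deg p<n$. Then $m^\gamma=p^\gamma/d^\gamma$, where $T$ acts trivially, $C$ conjugates the coefficients, and
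\[
d^P(\lambda)=(-1)^nd(-\lambda),\qquad p^P(\lambda)=(-1)^{n-1}p(-\lambda).
\]
We call $(d,p)$ \emph{admissible} if $d^h=d$ for all $h\in H_+$. Then $\tilde d=d^g$ is the same for all $g\in H_-$. Every $m$ vanishing at infinity has an admissible form: take for $d$ the least common denominator of the $m^h$, $h\in H_+$. The degree of this $d$ is called the \emph{order} of $m$.

Let $[p]$ be the row of coefficients of $1,\lambda,\dots,\lambda^{n-1}$ in $p$. Let $e_n$ be the last unit column. Let $A_d$ be the companion matrix defined by $(\lambda-A_d)(1,\lambda,\dots,\lambda^{n-1})^\top=d(\lambda)e_n$. A solution $q$ of (\ref{master}) is said to be of finite type if $(q^h)_{h\in H}$ is.

\begin{thm}\label{param}
The solutions of finite type of (\ref{master}) are in one-to-one correspondence with the rational functions $m$ vanishing at infinity. If $m=p/d$ with $(d,p)$ admissible, the solution is
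\begin{equation}\label{formula}
q=[p]\,\Big(\big(e^{-yK+sK^2}\big)_{11}\Big)^{-1}e_n,\qquad
K=\begin{pmatrix}A_d&e_ne_n^\top\\[2pt] \sum a_{g,h}[p^g]^\top[p^h]&-A_{\tilde d}^\top\end{pmatrix},
\end{equation}
and the characteristic polynomial of $K$ is
\begin{equation}\label{chi}
\chi=d\,\tilde d^{\,P}-\sum a_{g,h}\,p^{Pg}p^h .
\end{equation}
The sums run over $g\in H_-$, $h\in H_+$.
\end{thm}

\begin{proof}
Denote the components of $\bbm_j$ and $\bn_j$ by $m_{h,j}$, $h\in H$, and those of the Weyl functions by $m_h$. Both recursions (\ref{rec}) read
\[
m_{h,j+1}=\partial_xm_{h,j}+\sum_{i+l=j-1}m_{h,i}\sum_{g,h'}a_{g,h'}\,q_g\,m_{h',l},
\]
where $h'$ has the sign of $h$ and $g$ has the opposite sign. By (\ref{inv}) and induction on $j$,
\[
m_{h,j}[\gamma Q]=\epsilon(\gamma)^j\,\big(m_{\gamma h,j}[Q]\big)^\gamma,\qquad\gamma\in H .
\]
Since $O$ is fixed, this gives $m_h[\gamma Q]=(m_{\gamma h}[Q])^\gamma$. The Weyl functions determine the solution. Hence $Q$ is fixed by $H$ if and only if $m_h=m^h$ for all $h$, where $m$ is the component indexed by the identity.

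It follows that $q\mapsto m$ is injective. By Lemma \ref{sol}, $m$ is rational when $q$ is of finite type. Conversely, given $(d,p)$, take $A=A_d$, $D=A_{\tilde d}^\top$, $b=\beta^\top=e_n$. Let $\Phi$ have rows $[p^h]$ and $\Psi$ have columns $[p^g]^\top$. By Lemma \ref{sol} the Weyl functions are the $m^h$, so the reduction holds near $O$. It holds globally because (\ref{qr}) consists of ratios of entire functions. Finally, a Schur complement gives
\begin{equation}\label{schur}
\det(\lambda-K)=\det(\lambda-A)\det(\lambda+D)\,\big(1+\bn(-\lambda)\,\sa\,\bbm(\lambda)\big)
\end{equation}
for every $K$ of the form (\ref{K}), and this yields (\ref{chi}).
\end{proof}

\section{Singularity analysis}

\begin{defi}\label{def}
A solution of (\ref{master}) is an \emph{$n$-soliton} if it has a representation (\ref{qr}) with $n\times n$ blocks such that $K$ has no eigenvalue on the imaginary axis and $(\Pi_\pm)_{11}$ are invertible. Here $\Pi_\pm$ are the spectral projectors of $K$ for the right and left half-planes. The $n$-soliton is \emph{regular} if $\tau$ has no zero on $\mathbb R^2$.
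\end{defi}

The nonsingular reflectionless solutions (\ref{gram}) with invertible $n\times n$ matrices $M_1,M_2$ are of this kind, since $(\Pi_+)_{11}=\Delta_1^{-1}$ and $(\Pi_-)_{11}=\Delta_1^{-1}M_1M_2$. The definition has two consequences.

First, both projectors have rank $n$. Therefore
\[
E_{11}=G_1e^{-yK_++sK_+^2}G_2+G_3e^{-yK_-+sK_-^2}G_4,
\]
where the $G_i$ are constant and invertible and $\pm K_\pm$ have spectra in the right half-plane. So for each $t$ the function $q$ decays exponentially as $x\to\pm\infty$.

Second, $n$ is the order of $m$. If $w$ were an eigenvector of $A$ with $\Phi w=0$, then $\binom w0$ would be an eigenvector of $K$, and one of $(\Pi_\pm)_{11}$ would annihilate $w$. In the same way, no left eigenvector of $A$ annihilates $b$. Thus $(A,b,\Phi)$ is a minimal realization, and $\det(\lambda-A)$ is the least common denominator $d$. Then $\det(\lambda-D)=\tilde d$, and by (\ref{schur}) the characteristic polynomial of $K$ is (\ref{chi}). The ansatz of \cite{GP} reaches only orders one and two.

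We use Kalman's theorem on the algebraic Riccati equation \cite{LR}: if $(A,b)$ is controllable and $(A,F)$ is observable, then $A^\dagger R+RA-Rbb^\dagger R+F^\dagger F=0$ has a solution $R>0$ for which $A-bb^\dagger R$ has its spectrum in the open left half-plane. Riccati equations play the same role in \cite{GKS,FKKS}.

\begin{Le}\label{herm}
For such $A,b,F$, the matrix $K=\begin{pmatrix}A&bb^\dagger\\F^\dagger F&-A^\dagger\end{pmatrix}$ satisfies the spectral conditions of Definition \ref{def}. There are a matrix $K_+$, whose eigenvalues are those of $K$ in the right half-plane, matrices $B_1,B_2>0$ and a number $\rho>0$ with the following property. If $\varphi$ is entire, $Y=\varphi(K_+)^{-1}$ exists and $\varphi(-K_+^\dagger)=Y^\dagger$, then
\begin{equation}\label{pos}
\det Y\,\det\varphi(K)_{11}=\rho\,\det(I+YB_1Y^\dagger B_2)>0 .
\end{equation}
\end{Le}

\begin{proof}
Let $R_+$ and $R_-$ be the Riccati solutions for $-A$ and $A$, respectively. Put $K_\pm=A\pm bb^\dagger R_\pm$ and $\Sigma=R_++R_-$. The two Riccati equations and their difference give
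\[
K\binom{I}{\pm R_\pm}=\binom{I}{\pm R_\pm}K_\pm,\qquad \Sigma K_-=-K_+^\dagger\Sigma .
\]
Since $\binom I0=\binom{I}{R_+}\Sigma^{-1}R_-+\binom{I}{-R_-}\Sigma^{-1}R_+$, the blocks $(\Pi_\pm)_{11}=\Sigma^{-1}R_\mp$ are invertible, and
\[
\varphi(K)_{11}=Y^{-1}\Sigma^{-1}R_-+\Sigma^{-1}Y^\dagger R_+=Y^{-1}(I+YB_1Y^\dagger B_2)\,\Sigma^{-1}R_-,
\]
with $B_1=\Sigma^{-1}$ and $B_2=R_++R_+R_-^{-1}R_+$.
\end{proof}

\begin{thm}\label{yang}
For II.1, II.9 and II.10 with $\sigma=1$, formula (\ref{formula}) is a bijection from the set of all rational functions of order $n\geq1$ vanishing at infinity onto the set of regular $n$-solitons.
\end{thm}

\begin{proof}
Here $g=C$, so $K$ has the form in Lemma \ref{herm} with $F=\Phi$. The pair $(A_d,e_n)$ is controllable. If $d$ is the least common denominator, then $d,p,p^f$ have no common root, so $(A_d,\Phi)$ is observable. Since $s$ is imaginary, (\ref{pos}) applies to $\varphi(\lambda)=e^{-y\lambda+s\lambda^2}$ and gives $\tau\neq0$. Theorem \ref{param} and the second consequence above complete the proof.
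\end{proof}

In general (\ref{master}) has no such Hermitian structure. We therefore start from a solution that has it, and show that regularity survives deformation. Let $\nu$ be either the trivial character of $\Gamma$ or $\epsilon$, and put
\[
\mu=\sum_{g\in H_-,\,h\in H_+}a_{g,h}\,\nu(gh).
\]
On characteristic polynomials, $P$ acts by $\chi^P(\lambda)=\chi(-\lambda)$.

\begin{thm}\label{exist}
Let $\{k_1,\dots,k_n\}$ be a conjugation-invariant set of $n$ distinct numbers with positive real parts, and let $\chi_0=\prod_j(\lambda^2-k_j^2)$. Assume $\mu>0$ and one of the following:

\noindent{\rm(A)} $c$ is real, $\nu=1$, and all $k_j$ are real;

\noindent{\rm(B)} $c$ is imaginary and $\nu=1$;

\noindent{\rm(C)} $c$ is imaginary, $\nu=\epsilon$, and no $k_j$ is real.

\noindent Then there is an admissible pair $(d_0,p_0)$ with $\chi=\chi_0$ and the following properties.

\noindent{\rm(i)} Every admissible pair near $(d_0,p_0)$ with $\chi^C=\chi$ for real $c$, or $\chi^{PC}=\chi$ for imaginary $c$, gives a regular $n$-soliton of (\ref{master}). For imaginary $c$ it is bounded on $\mathbb R^2$.

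\noindent{\rm(ii)} If $H_+=\{1,f\}$ with $f\ne1$, the nearby admissible pairs with $\chi=\chi_0$ form a real manifold of dimension at least $n-1$. For $n\ge2$ it contains solutions for which $q$ and $q^f$ are linearly independent.
\end{thm}

The last assertion means that these solutions do not come from the system with $N=1$.

\begin{proof}
\emph{Step 1: the pair $(d_0,p_0)$.} Factor $\chi_0=\pi_+\pi_-$, where in cases (A), (B), (C), respectively,
\[
\pi_-=\prod_j\big(\lambda-(-1)^{n-j}k_j\big),\qquad \pi_-=\prod_j(\lambda-k_j),\qquad \pi_-=\prod_{\operatorname{Im}k_j>0}(\lambda^2-k_j^2).
\]
In case (A) we order $k_1<\dots<k_n$. Put
\[
d_0=\frac{\pi_++\pi_-}{2},\qquad p_0=\frac{\pi_+-\pi_-}{2\sqrt{\nu(P)\mu}} .
\]
These polynomials are real and coprime, and $d_0^\gamma=d_0$, $p_0^\gamma=\nu(\gamma)p_0$ for all $\gamma\in\Gamma$. By (\ref{chi}), $\chi=d_0^2-\nu(P)\mu p_0^2=\chi_0$. The corresponding matrix $K_0$ has the form in Lemma \ref{herm} with $F=\sqrt\mu\,[p_0]$. The spectral conditions of Definition \ref{def} are open, so all nearby pairs give $n$-solitons.

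Near $K_0$ the eigenvalues $\kappa_1,\dots,\kappa_{2n}$ are simple. The Cauchy-Binet formula gives
\begin{equation}\label{cb}
\det\varphi(K)_{11}=\sum_{|J|=n}c_J\prod_{i\in J}\varphi(\kappa_i),
\end{equation}
where the $c_J$ depend continuously on $K$ and not on $\varphi$.

\emph{Step 2: real $c$.} We show that all $c_J$ are positive at $K_0$, which is the usual regularity mechanism for KP line solitons \cite{KW}. The roots of $\pi_+$ and $\pi_-$ interlace, and the largest belongs to $\pi_-$. So $w=\pi_+/\pi_-$ has positive residues and maps the upper half-plane into the lower one. The same holds for $\sqrt\mu\,p_0/d_0=(w-1)/(w+1)$. Hence
\[
\sqrt\mu\,p_0/d_0=v^\top(\lambda-\Lambda)^{-1}v,
\]
where $\Lambda$ is real diagonal with distinct entries and the real column $v$ has no zero entry. Minimal realizations are unique up to similarity, so a block-diagonal similarity takes $K_0$ to the real symmetric matrix
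\[
\begin{pmatrix}\Lambda&vv^\top\\vv^\top&-\Lambda\end{pmatrix}.
\]
This does not change the $c_J$. Since $d_0$ and $p_0$ are coprime, none of the numbers $\pm\kappa_i$ is a root of $d_0$. Thus the upper half of the $i$th orthonormal eigenvector is a nonzero multiple of $(\kappa_i-\Lambda)^{-1}v$. The coefficient $c_J$ is the square of the determinant of these upper halves for $i\in J$. That determinant is a nonzero multiple of a Cauchy determinant, so $c_J>0$.

For a nearby pair, $\operatorname{Re}c_J>0$. If $\chi$ is real, its simple roots stay real. Then (\ref{cb}) gives $\operatorname{Re}\tau>0$ on $\mathbb R^2$.

\emph{Step 3: imaginary $c$.} If $\chi^{PC}=\chi$, we can label the roots so that $\kappa_j$ is near $k_j$ and $\kappa_{n+j}=-\bar\kappa_j$. In the right side of (\ref{cb}) substitute $\varphi(\kappa_j)=1/z_j$, $\varphi(\kappa_{n+j})=\bar z_j$, and multiply by $z_1\cdots z_n$. The result is a polynomial $\Theta(z,\bar z)$ with coefficients $c_J$. The absolute values of its monomials have sum at most $W=\prod_j(1+|z_j|)^2$.

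At $K_0$, apply (\ref{pos}) to an interpolating polynomial $\varphi$ and diagonalize $K_+$. This gives
\[
\Theta=\rho\det\big(I+\diag(z)B_1'\diag(\bar z)B_2'\big),
\]
with constant matrices $B_1',B_2'\geq\omega I$ for some $\omega>0$. The function $\det(I+BB')$ is increasing in each of its positive semidefinite arguments. Hence
\[
\Theta\ge\rho\prod_j(1+\omega^2|z_j|^2)\ge2\delta W
\]
for some $\delta>0$ and all $z$. If each $c_J$ changes by less than $\delta$, we still have $|\Theta|\ge\delta W$.

Now take $z_j=e^{y\kappa_j-s\kappa_j^2}$. Since $s$ is imaginary, $\Theta=z_1\cdots z_n\tau$, so $\tau\neq0$. By Cauchy-Binet, $z_1\cdots z_n$ times any cofactor of $E_{11}$ is bounded by a constant multiple of $W$. Thus $q$ is bounded, and (i) is proved.

\emph{Step 4: fixed spectrum.} Put $\hat H=H_+\cup PH_-$. By (\ref{inv}) and (\ref{chi}), $\chi$ is $\hat H$-invariant for every admissible pair. Let $\mathcal E$ be the real space of increments $(d_1,p_1)$ of degree less than $n$ with
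\[
d_1^\gamma=d_1,\qquad p_1^\gamma=\nu(\gamma)p_1,\qquad\gamma\in\hat H .
\]
On $(d_0,p_0)+\mathcal E$ we have $\chi=d^2-\nu(P)\mu p^2$. Its differential at $(d_0,p_0)$ is
\[
(d_1,p_1)\longmapsto 2d_0d_1-2\nu(P)\mu\,p_0p_1 .
\]
By coprimality, this map is a bijection from all pairs of degree less than $n$ onto the polynomials of degree less than $2n$. It intertwines $(d_1,p_1)\mapsto(d_1^\gamma,\nu(\gamma)p_1^\gamma)$ with the action of $\gamma$ on $\chi$. Hence it maps $\mathcal E$ bijectively onto the $\hat H$-invariant polynomials, and the implicit function theorem shows that $\chi=\chi_0$ defines a manifold. For $H_+=\{1,f\}$, the admissible pairs have real dimension at least $3n-1$, and the $f$-invariant polynomials of degree less than $2n$ have real dimension $2n$. This gives the bound $n-1$.

For $n\ge2$ there is a polynomial $p_*\notin\mathbb Cp_0$ with $p_*^f=-\nu(f)p_*$; one of $1,i,\lambda,i\lambda$ will do. For small real $\varepsilon$, the implicit function theorem gives a small $(d_1,p_1)\in\mathcal E$ such that $d=d_0+d_1$ and $p=p_0+p_1+\varepsilon p_*$ have $\chi=\chi_0$. Then
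\[
p+\nu(f)p^f=2(p_0+p_1),\qquad p-\nu(f)p^f=2\varepsilon p_*,
\]
so $p$ and $p^f$ are independent for small $\varepsilon\ne0$. By (\ref{rec}), a constant linear relation between $q$ and $q^f$ would also hold between the components of every $\bbm_j$, and hence between $p$ and $p^f$. This proves (ii).
\end{proof}

We can now state the result for the 23 equations.

\begin{thm}\label{main}
Consider (\ref{fg}) with $c$ real or imaginary.

\noindent{\rm(a)} If $\sigma=1$, all 23 equations have regular $n$-solitons for every $n\ge1$. The same holds for $\sigma=-1$ when $g\in\{T,PT\}$, that is, for II.3, II.4, II.8, II.11, IV.1, IV.2, IV.5, IV.6.

\noindent{\rm(b)} Let $\sigma=-1$ and $g=PC$ (II.2, II.6, IV.7, IV.10). Regular $n$-solitons exist if and only if $n$ is even.

\noindent{\rm(c)} Let $\sigma=-1$ and $g\in\{C,CT\}$ (II.1, II.5, II.9, II.10, II.13, IV.4, IV.9). Every nonzero solution of finite type has a singularity on the line $t=t_0/2$.

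\noindent{\rm(d)} Let $\sigma=-1$ and $g=PCT$ (II.7, II.12, IV.3, IV.8). There are no $n$-solitons with $n$ odd. Equations II.7 and IV.8 have regular two-solitons.

\noindent In {\rm(a)} and {\rm(b)}, if $f\neq1$ and $n\ge2$, the solutions can be chosen with $q$ and $q^f$ linearly independent.
\end{thm}

\begin{proof}
For (\ref{fg}) we have $\mu=2\sigma\nu(g)$. If $\sigma=1$, apply Theorem \ref{exist}, case (A) or (B). If $g\in\{T,PT\}$, the substitution $q\mapsto iq$ reverses $\sigma$. This proves (a). Case (C) gives existence in (b), and part (ii) gives the last assertion.

Let $\sigma=-1$ and $g\in\{PC,PCT\}$. Then (\ref{chi}) becomes
\[
\chi=d\,d^C+p\,p^C+p^f(p^f)^C .
\]
For an $n$-soliton, $d,p,p^f$ have no common root. So $\chi$ is a real polynomial without real roots, and its $n$ roots in the right half-plane form conjugate pairs. Hence $n$ is even. The two-solitons in (d) are given in Examples 3 and 5.

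In case (c), on the line $t=t_0/2$ we have
\[
\partial_x^2\log\tau=V=-|q|^2-|q^f|^2 .
\]
Suppose that $q$ is nonsingular on this line. Since $\tau(O)=1$, a zero of $\tau$ would be a pole of $V$. So $\tau$ has no zero there, and $\log|\tau|$ is concave. If it is not affine, it lies below two tangent lines of different slopes. For $\ell$ strictly between these slopes, $e^{-\ell y}\tau\to0$ as $y\to\pm\infty$. But $e^{-\ell y}\tau$ is a nonzero finite sum of polynomials times exponentials, and its exponents cannot have both negative and positive real part. Hence $\log|\tau|$ is affine and $q=0$ on the line. Then $m=0$ and $q\equiv0$.
\end{proof}

\section{Solutions of two-place shifted nonlocal equations}

\noindent\textbf{Example 1.} Let $n=1$, $d=\lambda-a$, $\tilde d=\lambda-\tilde a$, and let $p$ be a constant. Put
\[
v=\frac{a-\tilde a}{2},\qquad w=\frac{a+\tilde a}{2},\qquad k^2=w^2+\sigma(pp^g+p^fp^{fg}).
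\]
Then $(K-v)^2=k^2$, and (\ref{formula}) gives
\begin{equation}
q=\frac{p\,e^{vy-(v^2+k^2)s}}{\cosh k(y-2vs)-(w/k)\sinh k(y-2vs)} .
\end{equation}
The two-place equations left without a solution in \cite{GP} are II.4, II.9, II.11 and II.12. For them any $a$ with $a/c\in\mathbb R$ is admissible, and $\tilde a=-a$. With $\sigma=1$, $k>|\operatorname{Re}a|$ and $p=k/\sqrt2$, each has the regular one-soliton
\begin{equation}
q=\frac{k}{\sqrt2}\,e^{ay-(a^2+k^2)s}\sech k(y-2as).
\end{equation}
For $a=0$ this function solves all 23 equations with $\sigma=1$.

\medskip
\noindent\textbf{Example 2.} Consider II.1 with $\sigma=1$. By Theorem \ref{yang}, its regular $n$-solitons are obtained, each exactly once, from
\[
d=\lambda^n+\sum_{1\le j\le n/2}\delta_j\lambda^{n-2j},\qquad p=\sum_{j=0}^{n-1}\zeta_j\lambda^j .
\]
The complex coefficients are arbitrary, except that $d(\lambda)$, $p(\lambda)$, $p(-\lambda)$ must have no common root. There are $2n+2\lfloor n/2\rfloor$ real parameters. For $n=1,2$ this gives $2$ and $6$, which agrees with \cite{Yang1} when the eigenvalues are counted. Multiple-pole solutions occur when $\chi$ has repeated roots, and no limit is needed to obtain them.

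\medskip
\noindent\textbf{Example 3.} Consider II.7 with $\sigma=-1$, so that $s$ is real. For $N=1$, $\sa=1$ and $\Lambda_1=\Lambda_2=\diag(k_1,k_2)$, formula (\ref{gram}) contains the classical two-soliton $(\hat q,\hat q^{\,T})$, where
\[
\hat q=\frac{2(k_1^2-k_2^2)\,(k_1e^{-k_1^2s}\cosh X_2+k_2e^{-k_2^2s}\cosh X_1)}{(k_1-k_2)^2\cosh(X_1+X_2)+(k_1+k_2)^2\cosh(X_1-X_2)+4k_1k_2\cosh\big((k_1^2-k_2^2)s\big)}
\]
and $X_j=k_jy+\text{const}$. Take $k_1=k=1+i$, $k_2=\bar k$, $X_1=ky+\delta+i\pi/2$ and $X_2=\bar ky-\delta+i\pi/2$, with $\delta$ real. Then $q=-\hat q/\sqrt2$ is
\begin{equation}\label{ex3}
q=\sqrt2\;\frac{k\,e^{-2is}\sinh(\bar ky-\delta)+\bar k\,e^{2is}\sinh(ky+\delta)}{\cosh2y+\cosh(2\delta+2iy)+2\cos4s}.
\end{equation}
It satisfies $q^{PC}=-q$. Hence $V=2qq^T=-2qq^{PCT}$, and $q$ solves II.7 with $\sigma=-1$.

The imaginary part of the denominator is $\sinh2\delta\,\sin2y$. For $\delta\neq0$ it vanishes only at $y=j\pi/2$, $j\in\mathbb Z$. There the denominator equals $\cosh j\pi+(-1)^j\cosh2\delta+2\cos4s$. This is positive, and (\ref{ex3}) is a regular two-soliton, whenever
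\begin{equation}\label{ex3c}
1<\cosh2\delta<\cosh\pi-2 .
\end{equation}

\section{Solutions of four-place shifted nonlocal equations}

\noindent\textbf{Example 4.} Let $\sigma=1$, let $c$ be real or imaginary, and first take $f=P$. For real $\theta$ put $d=\lambda^2-4+3\theta$ and $p=\zeta_1\lambda+\zeta_0$, where
\begin{equation}\label{zeta}
2\zeta_1\zeta_1^g=6\theta-3,\qquad 2\epsilon(g)\,\zeta_0\zeta_0^g=3(3\theta-2)(2-\theta).
\end{equation}
Here $\zeta^g=\bar\zeta$ if $g$ contains $C$, and $\zeta^g=\zeta$ otherwise. Then $\chi=(\lambda^2-1)(\lambda^2-4)$ and $E_{11}=\begin{pmatrix}\phi_1&-\phi_0\\-\phi_{1,y}&\phi_{0,y}\end{pmatrix}$, with
\[
\phi_1=\theta e^{s}\cosh y+(1-\theta)e^{4s}\cosh2y,\qquad \phi_0=(1-\theta)e^{s}\sinh y+\tfrac12\theta e^{4s}\sinh2y .
\]
Formula (\ref{formula}) gives
\begin{equation}\label{ex4}
q=\frac{\zeta_1\phi_1+\zeta_0\phi_0}{\tau},
\end{equation}
where
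\[
4e^{-5s}\tau=[\theta^2-2(1-\theta)^2]\cosh3y+3[\theta^2+2(1-\theta)^2]\cosh y+8\theta(1-\theta)\cosh3s .
\]
For $2-\sqrt2<\theta\le1$ the coefficient of $\cosh3y$ is positive, and the right side is at least $4(2\theta-1)^2>0$. Hence (\ref{ex4}) is a regular two-soliton. For $\theta\ne2/3$ the functions $q$ and $q^P$ are independent. In particular, $\theta=1$ gives
\begin{equation}
q=\sqrt{3/2}\,\big(e^{-4s}\sech^2y+e^{-s}\sech y\,\tanh y\big).
\end{equation}
This is a nonsingular solution of IV.4, for which the ansatz of \cite{GP} produced only singular ones.

Now let $f\neq1$ be arbitrary. Take $\zeta_1$ real. Take $\zeta_0$ real if $f$ contains $P$, and imaginary otherwise. Then (\ref{zeta}) can be solved with $\zeta_0\ne0$ for $\theta$ on one side of $2/3$. Since $f$ fixes $s$, we have $q^f=q^P$, so (\ref{ex4}) also solves the equation $(f,g)$. Thus all ten four-place equations have explicit regular two-solitons with $q$ and $q^f$ independent. They include IV.1, IV.2, IV.6, IV.7 and IV.9, which were left without a solution in \cite{GP}.

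\medskip
\noindent\textbf{Example 5.} Consider IV.8 with $\sigma=-1$. The function (\ref{ex3}) satisfies $q^{PC}=-q$, so $-(qq^{PCT}+q^{PC}q^T)=2qq^T$. Under (\ref{ex3c}) it is therefore a regular two-soliton of IV.8 as well.

\medskip
\noindent\textbf{Remark.} We have not decided whether II.12 and IV.3 with $\sigma=-1$ have regular $n$-solitons for even $n$. For II.7 and IV.8 with $\sigma=-1$, even $n\geq4$ is also left open. Outside Theorem \ref{yang}, our conditions for regularity are sufficient, and we do not claim that they are necessary. If $c$ is neither real nor imaginary, Theorem \ref{param} holds but Theorem \ref{exist} does not apply.

\section{Conclusion}

At the common fixed point of the reflections, the shifted nonlocal reductions become real-linear conditions on the Weyl functions. This gives one formula, depending on an arbitrary rational function that vanishes at infinity, for all solutions of finite type of every equation (\ref{master}). For Yang's three focusing equations it describes all regular multi-solitons. For $\sigma=1$, all 23 equations of G\"urses and Pekcan have regular $n$-solitons for every $n$. Among the 46 choices of an equation and a sign, regular solitons exist in 37 cases and do not exist in 7. The two remaining cases, and the extension to the higher flows of the AKNS hierarchy, are natural next problems.

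\end{document}
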